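# A short proof that the projectors of the decomposition theorem are absolute Hodge

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cataldo and Migliorini proved that the projectors of the decomposition theorem are absolute Hodge. We give a short proof that covers singular and non-compact varieties and compact supports. For a projective map $W\to Y$ with $W$ smooth, consider the subspaces of $H^*(W)$ stable under the correspondences supported on $W\times_YW$. Each step of the perverse Leray filtration is the unique one that maximizes a weighted dimension. Conjugation by $\operatorname{Aut}(\mathbb C)$ and the Hodge bigrading respect this description, and the theorem follows.

## 1. Introduction

Let $f:X\to Y$ be a projective morphism and $\eta$ the class of an $f$-ample line bundle. The decomposition and relative hard Lefschetz theorems split $IH(X)$ and $IH_c(X)$ according to perversity, support and Lefschetz type. For quasi-projective $X$ and $Y$, de Cataldo and Migliorini [dCM14] proved that the resulting projectors are absolute Hodge. They also proved variants for motivated, Tate and Ogus classes.

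**Known proofs.** The proof in [dCM14] rests on four ingredients beyond the decomposition and relative hard Lefschetz theorems:

1. the description of the perverse filtration by general flags on a Jouanolou torsor [dCM10, dC12];
2. the stratification theorems of Verdier and Teissier;
3. a description of the summands by support through resolutions of preimages of strata [dCM05, dC12], used in an induction on dimension;
4. the theorem that the decompositions are compatible with mixed Hodge structures [dC12].

Patrikis [Pa14] extended the motivated variant, again using flags. For projective $Y$, ingredient 1 can be replaced by [dCM05, Prop. 5.2.4], which does not describe the supports.

The other known route is to prove the decomposition theorem again in an enriched sheaf theory. One can use Saito's mixed sheaves [Sa06], or the perverse Nori motives of Ivorra and Morel [IM19] with Terenzi's relative hard Lefschetz theorem [Te24]. This gives stronger, sheaf-level statements, but requires constructing those theories with their operations and weights.

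**What is new.** Proposition 3 recovers the perverse filtration and the summands by support from the action of relative correspondences. Its proof is a few lines of linear algebra, and I have not found the statement in the literature. It replaces all four ingredients above, and no enriched sheaf theory is used. In particular, compatibility with mixed Hodge structures is proved here and not quoted. Quasi-projectivity is also unnecessary.

The proof of the main theorem uses only:

- the Betti decomposition and relative hard Lefschetz theorems, which are needed to define the projectors;
- Verdier duality, proper base change, resolution of singularities and compactification;
- the classical comparison isomorphisms and mixed Hodge structures for smooth varieties (§4).

**Borrowed ideas.** The identification of relative correspondences with an Ext algebra, and the matrix algebras inside it, come from [CG97, §8.6] and [CH00]. The maximization is modelled on the Harder–Narasimhan filtration [HN75]. The splitting in Lemma 1 is Deligne's.

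Section 2 gives the definitions and the statement, and §§3–5 give the proof. Section 6 derives the variants.

## 2. Definitions and statement

Schemes are separated and of finite type over the base field, and varieties are integral. A projective morphism is a proper morphism with a relatively ample line bundle. Over $\mathbb C$ we use the classical topology and a coefficient field $F\in\{\mathbb Q,\mathbb Q_\ell,\mathbb C\}$.

### Perverse data

Call a complex $C$ on $Y$ *semisimple* if it is a finite direct sum of shifts of simple perverse sheaves. Put $Q_b={}^p\mathcal H^b(C)$. For a closed subvariety $S\subset Y$, let $Q_{b,S}$ be the sum of the simple subobjects of $Q_b$ with support $S$. Then $Q_b=\bigoplus_SQ_{b,S}$. The finitely many $S$ with some $Q_{b,S}\neq0$ are the *supports* of $C$.

Let $H$ be $\mathbb H^*(Y,C)$ or $\mathbb H^*_c(Y,C)$. Let $P_b\subset H$ be the image of the cohomology of ${}^p\tau_{\le b}C$. The quotient $\mathrm{Gr}_b=P_b/P_{b-1}$ is the cohomology of $Q_b[-b]$, so it decomposes as $\bigoplus_S\mathrm{Gr}_{b,S}$. Let $P_{b,S}\subset P_b$ be the preimage of $\mathrm{Gr}_{b,S}$.

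We call the graded subspaces $P_b$ and $P_{b,S}$ the *perverse data*. Morphisms of semisimple complexes preserve them, and they commute with extension of $F$. Given any decomposition $C=\bigoplus_m A_m[-b_m]$ with $A_m$ simple, $P_{b,S}$ is the cohomology of the summands with
$$b_m<b,\qquad\text{or}\qquad b_m=b\ \text{ and }\ \operatorname{supp}A_m=S. \tag{1}$$

**Decomposition and relative hard Lefschetz theorems** ([BBD82, 6.2.5, 6.2.10]; for rational coefficients see [dCM09, §1.6]). *Let $f:X\to Y$ be projective over $\mathbb C$, with $X$ a variety, and let $\eta$ be the first Chern class of an $f$-ample line bundle. Then $Rf_*IC_X$ is semisimple, and $\eta^b:Q_{-b}\to Q_b$ is an isomorphism for $b\ge0$.*

The supports and perverse data of $f$ are those of $Rf_*IC_X$. We write $P^f$ when the map must be specified.

### The projectors

Let $I$ be $IH(X)$ or $IH_c(X)$. The operator $\eta$ maps $P_b$ to $P_{b+2}$ and $\mathrm{Gr}_{b,S}$ to $\mathrm{Gr}_{b+2,S}$. Relative hard Lefschetz gives
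$$\mathrm{Gr}=\bigoplus_S\bigoplus_{0\le j\le i}\eta^j\,\mathrm{Prim}_{i,S},\qquad \mathrm{Prim}_{i,S}=\ker\big(\eta^{i+1}:\mathrm{Gr}_{-i,S}\to\mathrm{Gr}_{i+2,S}\big).$$
Define
$$\Pi_{i,S}=\{x\in P_{-i,S}:\ \eta^sx\in P_{s-1}\text{ for all }s>i\}. \tag{2}$$

**Lemma 1** ([De94]; see also [dC13]). *The map $P_{-i}\to\mathrm{Gr}_{-i}$ restricts to a bijection $\Pi_{i,S}\to\mathrm{Prim}_{i,S}$.*

*Proof.* The condition for $s=i+1$ shows that the image is primitive. A nonzero $x$ in the kernel would lie in $P_{-s}\setminus P_{-s-1}$ for some $s>i$. Hard Lefschetz would then give $\eta^sx\notin P_{s-1}$, contrary to (2).

For surjectivity, lift a primitive class to $x\in P_{-i,S}$. Then $\eta^sx\in P_s$ for $s=i+1$. Whenever $\eta^sx\in P_s$, hard Lefschetz lets us subtract some $y\in P_{-s}$ from $x$ to obtain $\eta^sx\in P_{s-1}$, and hence $\eta^{s+1}x\in P_{s+1}$. Do this for $s=i+1,i+2,\dots$ until $P_{s-1}=I$. The class of $x$ does not change. Earlier conditions persist because $\eta^ty\in P_{2t-s}\subset P_{t-1}$ for $t<s$. ∎

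Hence
$$I=\bigoplus_S\bigoplus_{0\le j\le i}\eta^j\,\Pi_{i,S}. \tag{3}$$
The *projectors of the decomposition theorem* are the projectors $\pi_{i,j,S}$ of (3). The other three families in [dCM14] are obtained by summing over $S$, over the pairs $(i,j)$ with $2j-i$ fixed, or over both. It therefore suffices to treat the $\pi_{i,j,S}$.

### The theorem

Let $g:W\to X$ be a projective resolution and $n=\dim X$. The summand $Q_{0,X}$ of $Rg_*F[n]$ is $IC_X$. Therefore
$$IH(X)=N/N',\qquad N'=P^g_{-1}\subset N=P^g_{0,X}\subset H^*(W), \tag{4}$$
and likewise with compact supports. As in [dCM14], the de Rham and $\ell$-adic realizations of $IH(X)$ are the corresponding subquotients of the cohomology of $W$. Their existence is part of the theorem.

Let $K$ be algebraically closed of finite transcendence degree over $\mathbb Q$. For an embedding $\sigma:K\to\mathbb C$, denote the comparison isomorphisms by
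$$c_\sigma:H_{dR}(W/K)\otimes_{K,\sigma}\mathbb C\to H^*(\sigma W,\mathbb C),\qquad c_\sigma:H_{et}(W,\mathbb Q_\ell)\to H^*(\sigma W,\mathbb Q_\ell).$$

**Theorem 2.** *Let $f:X\to Y$ be a projective morphism over $K$, with $X$ a variety. Let $\eta$ be the class of an $f$-ample line bundle and $g:W\to X$ a projective resolution.*

*(a) There is a finite set of closed $K$-subvarieties $S\subset Y$ such that, for every $\sigma$, the $\sigma S$ are the supports of $\sigma f$.*

*(b) There are unique subspaces $N'\subset N$ of $H_{dR}(W/K)$, and of each $H_{et}(W,\mathbb Q_\ell)$, that correspond under every $c_\sigma$ to the subspaces (4) for $\sigma g$. The latter are mixed Hodge substructures. Write $IH_{dR}(X/K)$ and $IH_{et}(X,\mathbb Q_\ell)$ for the quotients $N/N'$, with the induced filtrations.*

*(c) The projectors are absolute Hodge. That is, for each $(i,j,S)$ there are endomorphisms $\pi_{dR}$ of $IH_{dR}(X/K)$ and $\pi_\ell$ of $IH_{et}(X,\mathbb Q_\ell)$ that correspond under every $c_\sigma$ to the rational projector $\pi_{i,j,\sigma S}$ of $(\sigma f,\sigma\eta)$, and $\pi_{dR}$ preserves the Hodge and weight filtrations.*

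*The same holds with compact supports.*

For a general scheme $X$, intersection cohomology and its projectors are by definition direct sums over the reduced irreducible components, so that case is included. Over an arbitrary algebraically closed field of characteristic zero, one first descends the data to a subfield $K$ as above.

## 3. Correspondences determine the perverse data

Let $h:W\to Y$ be projective, with $W$ a smooth complex variety of dimension $n$. Put $C=Rh_*F[n]$, and grade $H=H^*(W,F)$ by $H^k=\mathbb H^k(Y,C)=H^{n+k}(W,F)$.

For $Z\subset Y$ closed, let $B_Z\subset\operatorname{End}(H)$ be spanned by the maps induced by morphisms $u:C\to C[d]$, $d\in\mathbb Z$, that vanish on $Y\setminus Z$. Then $B=B_Y$ is a graded algebra. By functoriality of truncation, an element of degree $d$ maps $P_bH^k$ into $P_{b+d}H^{k+d}$. It thus induces maps $\mathrm{Gr}_b\to\mathrm{Gr}_{b+d}$, which make $\mathrm{Gr}$ a $B$-module.

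**Proposition 3.** *(a) For each $p\in\mathbb Z$, the subspace $L^p=\bigoplus_kP_{k-p}H^k$ is the unique graded $B$-submodule $M\subset H$ that maximizes*
$$w_p(M)=\sum_k\left(k-p+\tfrac12\right)\dim M^k .$$

*(b) For each closed subvariety $S\subset Y$,*
$$\bigoplus_b\mathrm{Gr}_{b,S}=\{x\in B_S\cdot\mathrm{Gr}:\ B_Tx=0\text{ for all closed }T\subsetneq S\}.$$
*The formula remains true if $T$ runs only over the supports strictly contained in $S$.*

*Proof.* (a) Write $C=\bigoplus_\alpha E_\alpha\otimes A_\alpha$. Here the $A_\alpha$ are pairwise non-isomorphic simple perverse sheaves, and $E_\alpha\ne0$ is a graded vector space with $\dim E_\alpha^b$ the multiplicity of $A_\alpha$ in $Q_b$. Since $Q_{-b}\cong Q_b$,
$$\sum_b b\,\dim E^b_\alpha=0. \tag{5}$$
In these terms
$$H=\bigoplus_\alpha E_\alpha\otimes\mathbb H^*(Y,A_\alpha),\qquad L^p=\bigoplus_\alpha E_\alpha\otimes\mathbb H^{\ge p}(Y,A_\alpha).$$
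The subspace $L^p$ is a $B$-submodule, because homogeneous elements of $B$ shift degree and perversity by the same amount.

Every homogeneous endomorphism of $E_\alpha$ defines a morphism $C\to C[d]$. So a graded $B$-submodule $M$ is stable under $\prod_\alpha\operatorname{End}(E_\alpha)$. It therefore has the form $\bigoplus_\alpha E_\alpha\otimes M_\alpha$, with graded subspaces $M_\alpha\subset\mathbb H^*(Y,A_\alpha)$. By (5),
$$w_p(M)=\sum_{\alpha,b,q}\left(b+q-p+\tfrac12\right)\dim E_\alpha^b\,\dim M_\alpha^q=\sum_\alpha\dim E_\alpha\sum_q\left(q-p+\tfrac12\right)\dim M^q_\alpha .$$
The coefficient of $\dim M_\alpha^q$ is positive for $q\ge p$ and negative for $q<p$. So the maximum is attained exactly at $M=L^p$.

(b) A morphism $u:C\to C[d]$ acts on $\mathrm{Gr}$ through maps $Q_{b,T}\to Q_{b+d,T}$. Suppose that $u$ vanishes off $Z$ and that $T\not\subset Z$. The image of such a map is then supported in $Z$, while all its simple summands have support $T$. So the image is zero.

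Thus $B_Z$ preserves each $\bigoplus_b\mathrm{Gr}_{b,T}$, and kills it if $T\not\subset Z$. Moreover, the projector of $C$ onto the summands $E_\alpha\otimes A_\alpha$ supported in $Z$ gives an element of $B_Z$. Hence
$$B_Z\cdot\mathrm{Gr}=\bigoplus_{b,\ T\subset Z}\mathrm{Gr}_{b,T},\qquad\{x:B_Zx=0\}=\bigoplus_{b,\ T\not\subset Z}\mathrm{Gr}_{b,T}.$$
Both forms of (b) follow. ∎

Since $P_bH^k=L^{k-b}\cap H^k$, the perverse data depend only on the graded space $H$ and the subspaces $B_Z$. These subspaces have a standard description in ordinary cohomology; compare [CG97, §8.6] and [CH00, Lemma 2.15]. Put
$$\Gamma_Z=h^{-1}(Z)\times_Zh^{-1}(Z)\subset W\times W.$$

**Lemma 4.** *$B_Z$ is the set of operators $a\mapsto \mathrm{pr}_{2*}(\gamma\cup\mathrm{pr}_1^*a)$ with $\gamma\in H^*_{\Gamma_Z}(W\times W)$.*

*Proof.* Let $\Gamma=\Gamma_Y$, with its proper projections $p_1,p_2$ to $W$. Adjunction, proper base change and Verdier duality give
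$$\begin{aligned}\operatorname{Hom}(C,C[d])&=\operatorname{Hom}(h^*Rh_*F,F[d])=\operatorname{Hom}(Rp_{2*}F_\Gamma,F[d])\\&=\operatorname{Hom}(F_\Gamma,p_2^!F[d])=H^{BM}_{2n-d}(\Gamma).\end{aligned}$$
Let $u$ correspond to $\gamma$, and view $a\in H$ as a class in $\mathbb H^*(Y,Rh_*F)$. Base change identifies its pull-back to $\mathbb H^*(W,h^*Rh_*F)$ with $p_1^*a\in H^*(\Gamma)$. To obtain $u(a)$, we apply $\gamma$ and then the counit $Rp_{2*}p_2^!F\to F$. Thus $u(a)=p_{2*}(\gamma\cap p_1^*a)$.

These identifications commute with restriction to open subsets of $Y$. So $u$ vanishes off $Z$ if and only if $\gamma$ vanishes on $\Gamma\setminus\Gamma_Z$. By the localization sequence, this means that $\gamma$ comes from $H^{BM}_{2n-d}(\Gamma_Z)=H^{2n+d}_{\Gamma_Z}(W\times W)$. ∎

The push-forward can be made explicit. Choose a smooth compactification $\overline W$ of $W$. The set $\Gamma_Z$ is proper over the second factor, so it is closed in $\overline W\times W$. Then $\mathrm{pr}_{2*}$ is the composite
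$$H^*_{\Gamma_Z}(W\times W)\cong H^*_{\Gamma_Z}(\overline W\times W)\to H^*(\overline W)\otimes H^*(W)\xrightarrow{\ \int\otimes1\ }H^*(W). \tag{6}$$

## 4. Symmetries preserve the projectors

Let $\tau\in\operatorname{Aut}(\mathbb C)$. A *symmetry over $\tau$* is a family of degree-preserving bijections
$$\theta:H^*_Z(V,F)\to H^*_{\tau Z}(\tau V,F),\qquad\theta:H^*_c(V,F)\to H_c^*(\tau V,F),$$
for $V$ a smooth complex variety and $Z\subset V$ closed, with the following properties.

- They are semilinear for one fixed automorphism of $F$. The two kinds agree when $Z=V$ is proper.
- They commute with pull-back along maps of pairs $(V,V\setminus Z)$ and with cup product by classes of $H^*(V)$.
- Up to nonzero scalars, they commute with traces and first Chern classes.

We use three classical examples. In each, the scalars come from Tate twists. See [De82, §1], [Ja90] and [PS08] for these standard compatibilities.

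**De Rham.** Take $F=\mathbb C$. Base change along $\tau$ in algebraic de Rham cohomology, transported by the comparison isomorphism, is a $\tau$-semilinear symmetry $\theta_\tau$.

**Étale.** Take $F=\mathbb Q_\ell$. Base change along $\tau$ in étale cohomology, transported by the comparison isomorphism, is a linear symmetry $\theta_\tau$.

**Hodge.** Take $F=\mathbb C$ and $\tau=\mathrm{id}$. Deligne's bigrading $\bigoplus I^{p,q}$ of a mixed Hodge structure is functorial, is compatible with tensor products, and splits both filtrations. So for $z,w\in\mathbb C^\times$, multiplication by $z^pw^q$ on $I^{p,q}$ is a symmetry.

**Proposition 5.** *Let $f,\eta,g$ be as in Theorem 2, but over $\mathbb C$, and let $\theta$ be a symmetry over $\tau$. Then $\theta$ carries the subspaces (4) for $g$ onto those for $\tau g$. The induced bijection $IH(X)\to IH(\tau X)$ satisfies*
$$\theta P_b=P_b,\qquad\theta P_{b,S}=P_{b,\tau S},\qquad\theta\,\pi_{i,j,S}\,\theta^{-1}=\pi_{i,j,\tau S}$$
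*for every closed subvariety $S\subset Y$. The same holds with compact supports.*

*Proof.* **Step 1: smooth source.** Let $h$ be any projective map with source $W$. By Lemma 4 and (6), $\theta B_Z\theta^{-1}=B_{\tau Z}$ for every closed $Z$. Also, $\theta$ preserves degrees and dimensions. By Proposition 3, it carries the perverse data of $h$ on $H=H^*(W)$ onto those of $\tau h$.

**Step 2: compact supports.** The complex $C=Rh_*F[n]$ is Verdier self-dual. Dualizing a decomposition $C=\bigoplus A_m[-b_m]$ gives another one, $C=\bigoplus(\mathbb DA_m)[b_m]$, and $\mathbb DA_m$ has the same support as $A_m$. The first decomposition of $H$ and the second decomposition of $H_c=H_c^*(W)$ are dual under the Poincaré pairing. By (1),
$$P_bH_c=(P_{-b-1}H)^\perp,\qquad P_{b,S}H_c=\Big(P_{-b-1}H+\sum_{T\ne S}P_{-b,T}H\Big)^\perp.$$
Since $\theta$ respects the pairing up to a scalar, Step 1 also holds for $H_c$. The remaining steps apply equally to $H$ and $H_c$.

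**Step 3: singular source.** Taking $h=g$ proves the assertion about (4). Now take $h=fg$. A decomposition of $Rg_*F[n]$ gives morphisms
$$Rf_*IC_X\to Rh_*F[n]\to Rf_*IC_X$$
whose composite is the identity. On cohomology, the first lands in $N$, and the second restricts on $N$ to the quotient map $N\to N/N'$. Both preserve perverse data. Hence $P^f_{b,S}$ is the image of $N\cap P^h_{b,S}$ in $N/N'$, and similarly for $P_b^f$. So $\theta$ carries the perverse data of $f$ onto those of $\tau f$.

**Step 4: projectors.** By the projection formula, $\eta$ acts on $N/N'$ as cup product with $g^*\eta$. Thus $\theta\eta\theta^{-1}$ is a nonzero multiple of the operator $\tau\eta$. By (2), the summands in (3) depend only on the perverse data and on $\eta$ up to a scalar. So $\theta$ respects (3). ∎

## 5. Proof of Theorem 2

Fix $\sigma$ and put $G=\operatorname{Aut}(\mathbb C/\sigma K)$. Every embedding of $K$ has the form $\tau\sigma$ with $\tau\in\operatorname{Aut}(\mathbb C)$, and the fixed field of $G$ is $\sigma K$. For a $K$-vector space $E$, it follows that the $G$-stable subspaces and the $G$-equivariant endomorphisms of $E\otimes_{K,\sigma}\mathbb C$ are defined over $K$.

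**Supports.** Let $S$ be a support of $\sigma f$, with $Q_{b,S}\ne0$. Remove from $\sigma Y$ a proper closed subset of $S$, so that on the remaining open set $U$ the sheaf $Q_{b,S}$ is a shifted local system $\mathcal L$ on the smooth variety $S^\circ=S\cap U$. After removing one more point if necessary, $\chi(S^\circ)\ne0$. Then
$$\chi(S^\circ,\mathcal L)=\operatorname{rk}\mathcal L\cdot\chi(S^\circ)\neq0,$$
so $\mathrm{Gr}_{b,S^\circ}\ne0$ for the restriction of $\sigma f$ over $U$. Proposition 5, applied to this restriction and to $\theta_\tau$, shows that $\tau S$ is a support of $\tau\sigma f$.

Using also $\tau^{-1}$, we see that $\tau$ matches the two sets of supports. In particular, $G$ permutes the finitely many supports of $\sigma f$. The union of an orbit is defined over $K$, since its ideal is $G$-stable. Its irreducible components are the members of the orbit, and they are defined over $K$ because $K$ is algebraically closed. This proves (a).

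**Realizations.** For a de Rham or étale class $x$ on $W$, transitivity of base change gives
$$\theta_\tau(c_\sigma x)=c_{\tau\sigma}x. \tag{7}$$
In the étale case, define $N'$, $N$ and $\pi_\ell$ by transporting the Betti objects through $c_\sigma$.

In the de Rham case, (7) says that for $\tau\in G$ the map $\theta_\tau$ is $1\otimes\tau$ on $H_{dR}(W/K)\otimes\mathbb C$. By Proposition 5, these maps preserve the Betti subspaces $N'$ and $N$ and commute with $\pi_{i,j,\sigma S}$. So all three descend to $K$. This defines the de Rham $N'$, $N$ and $\pi_{dR}$.

In both cases, (7) and Proposition 5 show that these objects correspond to the Betti ones under every $c_{\tau\sigma}$. Uniqueness is clear.

**Filtrations.** Apply Proposition 5 to the Hodge symmetries. It shows that the complexifications of the rational subspaces $N'$ and $N$ are bigraded, so these are mixed Hodge substructures. It also shows that $\pi_{i,j,\sigma S}$ preserves the bigrading of $N/N'$, and hence both filtrations. The de Rham comparison for $W$ identifies the Hodge and weight filtrations on its two sides, so $\pi_{dR}$ preserves them too.

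This proves (b) and (c). The argument with compact supports is identical. ∎

**Remark.** The realizations of $IH(X)$ do not depend on $W$. Any two resolutions are dominated by a third. Pull-back along a morphism of resolutions comes from a morphism $Rg_*F\to Rg'_*F$ that is the identity on a dense open set, and hence on $IC_X$. It therefore identifies the subquotients (4) in every realization.

## 6. The variants

The other results of [dCM14] follow quickly. This section is not needed for Theorem 2.

Suppose that $W$ is projective, and identify $\operatorname{End}(H)$ with $H^*(W\times W)$. Let $\widetilde\Gamma_Z$ be the disjoint union of projective resolutions of the components of $\Gamma_Z$. By [De74, 8.2.8], the homology groups of $\widetilde\Gamma_Z$ and $\Gamma_Z$ have the same image in that of $W\times W$. Lemma 4 becomes
$$B_Z=\operatorname{im}\big(H^*(\widetilde\Gamma_Z)\xrightarrow{\text{Gysin}}H^*(W\times W)\big). \tag{8}$$
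Proposition 3 needs $B_Z$ only when $Z$ is the whole target or a support. By Theorem 2(a), these finitely many $Z$ are defined over $K$.

**Corollary 6 (motivated classes).** *If $X$ is projective, then $IH(X)$ is the realization of an André motive, and the projectors are endomorphisms of it. If $X$ is also smooth, they are motivated cycles on $X\times X$.*

*Proof.* André's motives over $K$ form a Tannakian category with fibre functor given by Betti cohomology at $\sigma$ [An96, §4]. Let $\mathcal G$ be its Tannaka group. Gysin maps are morphisms of motives up to Tate twist. So by (8), $\mathcal G(\mathbb C)$ normalizes the required $B_Z$, both for $g$ and for $fg$. It also rescales $g^*\eta$.

By Proposition 3 and Steps 3 and 4 above, $\mathcal G$ preserves $N'$ and $N$ and commutes with the projectors. Tannaka duality gives the result. ∎

**Tate classes.** Let $f,\eta$ be defined over any field $k$, with $\ell$ invertible in $k$. Define the projectors on the $\ell$-adic $IH$ or $IH_c$ of $X_{\bar k}$ by (2) and (3), using the $\ell$-adic decomposition and relative hard Lefschetz theorems. The Galois group acts through automorphisms of schemes, so it preserves $IC$ and the perverse $t$-structure. It also rescales $\eta$. By (2), it permutes the $\pi_{i,j,S}$ as it permutes the supports. The projectors are therefore Galois invariant over any finite extension over which the supports are defined.

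**Corollary 7 (Ogus classes).** *If $X$ is smooth and projective, then $\pi_{dR}$ is absolutely Hodge and absolutely Tate in the sense of [Og82]. That is, $X$ and $\pi_{dR}$ have models $\mathcal X$ and $\pi_R$ over a smooth $\mathbb Z$-algebra $R\subset K$ such that:*

*(i) $c^*\pi_R$ is a Hodge class for every $c:R\to\mathbb C$;*

*(ii) $s^*\pi_R$ commutes with crystalline Frobenius for every homomorphism $s$ from $R$ to the Witt ring of a perfect field of characteristic $p>0$.*

*Proof.* Take $W=X$, and let $Z$ run over $Y$ and the supports. Choose $R$ so that the line bundle, $\pi_{dR}$ and the maps $\widetilde\Gamma_Z\to X\times X$ extend to smooth projective models over $R$. Enlarge $R$ so that $K$ is algebraic over its fraction field.

After localizing $R$, the de Rham modules of these models are free and commute with base change, and $\pi_R$ preserves the Hodge filtration. We may also assume that the Gysin images (8) are direct summands $B_{Z,R}$ of $\operatorname{End}(H_R)$, where $H_R=H_{dR}(\mathcal X/R)$. Put $T=\operatorname{Spec}R$.

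(i) On a ball in $T(\mathbb C)$, the entries of $\pi_R$ in a flat rational frame are holomorphic. By Theorem 2 they are rational at every injective $c$, hence outside a countable union of nowhere dense analytic sets. By Baire's theorem, each entry has a rational level set with nonempty interior. So each entry is a rational constant, which proves (i).

(ii) Let $J$ be the $\mathbb Z$-scheme of finite type parametrizing tuples $(s_1,s_2,\theta,\lambda)$, where $s_1,s_2$ are points of $T$, $\lambda$ is a unit, and $\theta:s_1^*H_R\to s_2^*H_R$ is a graded isomorphism with
$$\theta\,(s_1^*B_{Z,R})\,\theta^{-1}=s_2^*B_{Z,R}\ \text{ for all }Z,\qquad\theta\,(s_1^*\eta)\,\theta^{-1}=\lambda\,s_2^*\eta .$$
Let $J'\subset J$ be the open subset where $\theta(s_1^*\pi_R)\theta^{-1}\ne s_2^*\pi_R$.

Suppose that $s_1$ and $s_2$ are both generic at a point of $J$. Embed its residue field in $\mathbb C$, and extend $s_1,s_2$ to embeddings of $K$. By Proposition 3 and (2), $\theta$ matches the Betti projectors for these two embeddings. By Theorem 2, those projectors are $s_1^*\pi_R$ and $s_2^*\pi_R$. So the point is not in $J'$.

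Consequently $s_1$ or $s_2$ maps each of the finitely many irreducible components of $J'$ into a proper closed subset of $T$. After localizing $R$, the set $J'$ is empty.

Now take $s$ as in (ii), and let $\mathrm{Fr}$ be the Frobenius of the Witt ring. Over its fraction field, crystalline Frobenius is an isomorphism $\varphi:(\mathrm{Fr}\circ s)^*H_R\to s^*H_R$. It is functorial and multiplicative, multiplies first Chern classes by $p$, and respects Poincaré duality up to a power of $p$ (see [BO83]). By (8), $(\mathrm{Fr}\circ s,s,\varphi,p)$ is a point of $J$. Since $J'$ is empty, $\varphi$ commutes with the projector. ∎

## References

[An96] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).

[BBD82] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BO83] P. Berthelot, A. Ogus, *F-isocrystals and de Rham cohomology I*, Invent. Math. 72 (1983).

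[CG97] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[CH00] A. Corti, M. Hanamura, *Motivic decomposition and intersection Chow groups I*, Duke Math. J. 103 (2000). Numbering as in arXiv:math/9804123.

[dC12] M. A. de Cataldo, *The perverse filtration and the Lefschetz hyperplane theorem, II*, J. Algebraic Geom. 21 (2012).

[dC13] M. A. de Cataldo, *Hodge-theoretic splitting mechanisms for projective maps*, J. Singul. 7 (2013).

[dCM05] M. A. de Cataldo, L. Migliorini, *The Hodge theory of algebraic maps*, Ann. Sci. École Norm. Sup. 38 (2005).

[dCM09] M. A. de Cataldo, L. Migliorini, *The decomposition theorem, perverse sheaves and the topology of algebraic maps*, Bull. Amer. Math. Soc. 46 (2009).

[dCM10] M. A. de Cataldo, L. Migliorini, *The perverse filtration and the Lefschetz hyperplane theorem*, Ann. of Math. 171 (2010).

[dCM14] M. A. de Cataldo, L. Migliorini, *The projectors of the decomposition theorem are motivic*, arXiv:1401.3705.

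[De74] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[De82] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.

[De94] P. Deligne, *Décompositions dans la catégorie dérivée*, in *Motives*, Proc. Sympos. Pure Math. 55, Part 1, 1994.

[HN75] G. Harder, M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. 212 (1975).

[IM19] F. Ivorra, S. Morel, *The four operations on perverse motives*, arXiv:1901.02096.

[Ja90] U. Jannsen, *Mixed Motives and Algebraic K-Theory*, Lecture Notes in Math. 1400, Springer, 1990.

[Og82] A. Ogus, *Hodge cycles and crystalline cohomology*, in Lecture Notes in Math. 900, Springer, 1982.

[Pa14] S. Patrikis, *Generalized Kuga–Satake theory and rigid local systems, II: rigid Hecke eigensheaves*, arXiv:1407.1941.

[PS08] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

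[Sa06] M. Saito, *On the formalism of mixed sheaves*, arXiv:math/0611597.

[Te24] L. Terenzi, *Tensor structure on perverse Nori motives*, arXiv:2401.13547.
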